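\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}

\title{On non-zero degree maps from the Dehn fillings of a knot manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{General introduction}

A non-zero degree map between two $3$-manifolds with torus boundary gives rise to non-zero degree maps between infinitely many pairs of their Dehn fillings. Shicheng Wang asked whether, conversely, such a family of maps between fillings must come from a map between the original manifolds. Boileau and Boyer \cite{BB} gave a partial answer by character variety methods, and used it to construct closed manifolds which are minimal for domination. In this paper we describe the non-zero degree maps from all but finitely many fillings of an arbitrary knot manifold to an arbitrary aspherical manifold. We find that the answer to Wang's question is yes when the source is small and the target hyperbolic, that it is no in general, even for hyperbolic knots in $S^3$, and that a corrected statement holds with no hypothesis on the source.

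Our $3$-manifolds are compact, connected and oriented, and we use geometrization freely. A \emph{knot manifold} is an irreducible $3$-manifold bounded by one incompressible torus. It is \emph{small} if each closed orientable incompressible surface in it is boundary parallel. A \emph{domination} is a proper map of non-zero degree. Slopes are identified with primitive homology classes up to sign, and $\Delta(\alpha,\beta)=|\alpha\cdot\beta|$.

We may regard the filling $M(\alpha)$ as the quotient of $M$ in which each leaf of the linear foliation of $\partial M$ of slope $\alpha$ is collapsed to a point. The image of $\partial M$ is the \emph{core}. A domination $g:M\to N$ of knot manifolds can be made affine on $\partial M$. If $g_*(\alpha)\in\R\beta$, it then descends to a map $M(\alpha)\to N(\beta)$ of the same degree. Any map homotopic to this one is said to be \emph{induced} by $g$.

We need a slightly larger class of targets, introduced by Agol and Liu \cite{AL}. Write $\partial N=\R^2/P$. Given a slope $\beta\in P$ and an integer $m\geq1$, put
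$$P^e=P+\Z\,\tfrac{\beta}{m},\qquad T^e=\R^2/P^e.$$
The \emph{Dehn extension} $N^e$ of \emph{denominator} $m$ is obtained from $N$ by identifying the points of $\partial N$ which have the same image in $T^e$. It is homeomorphic to the union of $N$ and the mapping cylinder of $\partial N\to T^e$, and it equals $N$ when $m=1$. The infinitely many slopes which define the same lattice $P^e$ are called \emph{compatible} with $N^e$. Since $H_3(N^e,T^e)=H_3(N,\partial N)$, a map $g:(M,\partial M)\to(N^e,T^e)$ has a degree, and we call $g$ a domination if this is non-zero. The degree of $g|\partial M$ is $m\deg g$. For compatible $\beta$ the quotient map $N\to N(\beta)$ factors through $N^e$, so $g$ again induces a map $M(\alpha)\to N(\beta)$ of the same degree whenever $g_*(\alpha)\in\R\beta$.

Throughout, $M$ is a knot manifold with a simplicial triangulation having $t$ tetrahedra. We fix a basis $\delta_1,\delta_2$ of $H_1(\partial M)$ represented by simple closed edge paths, and for $\alpha=p\delta_1+q\delta_2$ we set $|\alpha|=\max(|p|,|q|)$.

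\subsection{Domination and Dehn filling}

Theorem 1.7 of \cite{BB} concerns dominations $M(\alpha_n)\to V_n$, with the $\alpha_n$ distinct and the $V_n$ hyperbolic. It shows that a subsequence is induced by a domination of knot manifolds, provided that $M$ is small and hyperbolic, that some filling of $M$ dominates no hyperbolic manifold, and that the $\alpha_n$ do not accumulate projectively at a boundary slope. Our main result requires none of these hypotheses.

\begin{thm}\label{main}
There is a universal constant $C$ for which the following holds. Every knot manifold $M$ determines a finite set $\mathcal E(M)$ of Dehn extensions of knot manifolds, with denominators at most $2\cdot3^{4t}$. Let $|\alpha|>C^t$, let $f:M(\alpha)\to V$ be a domination of a closed aspherical manifold, and let $c\in\pi_1(V)$ be the image of the core. Then at least one of the following occurs.
\begin{itemize}
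\item[(a)] $c=1$, so that $f$ factors up to homotopy through $M/\partial M$.
\item[(b)] $c$ is conjugate into a JSJ torus of $V$, or to a power of a fibre of multiplicity at most $C^t$ in a Seifert piece of $V$.
\item[(c)] $V=N(\beta)$ and $f$ is induced by a domination $M\to N^e$ with $N^e\in\mathcal E(M)$. The core of $N(\beta)$ is a closed geodesic in a hyperbolic piece of $V$ or a singular fibre in a Seifert piece.
\end{itemize}
If $M$ is small, we can take $N^e=N$ in (c).
\end{thm}

Case (b) is empty for hyperbolic $V$. Case (a) is what the hypothesis in \cite{BB} on one filling of $M$ serves to exclude.

\begin{cor}\label{hyp}
Let $M$ be a knot manifold and $|\alpha|>C^t$. A domination of a hyperbolic manifold by $M(\alpha)$ either factors up to homotopy through $M/\partial M$, or is induced by a domination $M\to N^e$ with $N$ hyperbolic and $N^e\in\mathcal E(M)$. If $M$ is small, then in the second case it is induced by one of finitely many dominations $g_i:M\to N_i$, which do not depend on $\alpha$.
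\end{cor}

One consequence is that for small $M$, the discrete, torsion free characters of non-zero volume on any norm curve form a compact set (Corollary \ref{characters}). This was obtained in \cite[\S4.2]{BB} under assumptions on the surfaces associated to the ideal points of the curve. The next two theorems answer Wang's question.

\begin{thm}\label{wang}
Let $M$ and $N$ be knot manifolds, where $N$ is not the twisted $I$-bundle over the Klein bottle. Let $f_n:M(\alpha_n)\to N(\beta_n)$ be dominations, with the $\alpha_n$ distinct and the $\beta_n$ distinct. If $\partial N$ lies in a Seifert piece of $N$, assume that the distance from $\beta_n$ to the fibre slope tends to infinity.

$(1)$ For all large $n$, the map $f_n$ is induced by a domination of a Dehn extension of $N$ of denominator at most $2\cdot3^{4t}$. A cyclic cover of $M$ of at most that degree dominates $N$.

$(2)$ If $M$ is small, then for all large $n$, $f_n$ is induced by a domination $M\to N$.
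\end{thm}

\begin{thm}\label{examples}
$(1)$ Let $N$ be the figure eight knot exterior. There is a hyperbolic knot exterior $M\subset S^3$ which does not dominate $N$, although there is a degree one map $M(p/q)\to N(p/4q)$ for every slope $p/q$ with $p$ odd.

$(2)$ Let $M$ be the exterior of the small hyperbolic knot $8_{11}$ and $N$ that of the trefoil. There are dominations $M(\alpha_n)\to N(\beta_n)$ with the $\alpha_n$ distinct, the $\beta_n$ distinct, and each $N(\beta_n)$ a $Nil$ manifold, although $M$ dominates no Seifert fibred knot manifold.
\end{thm}

Thus the Dehn extensions, case (b) of Theorem \ref{main}, and the assumption on the fibre slope in Theorem \ref{wang} are all needed.

\subsection{Minimal Dehn fillings}

Following \cite{BB}, a closed manifold is \emph{minimal} if it dominates no other closed manifold with infinite fundamental group, and a knot manifold is minimal if it dominates no other knot manifold. Either is \emph{$\mathcal H$-minimal} if this holds for hyperbolic targets. Theorem 1.8 of \cite{BB} produces $\mathcal H$-minimal fillings of a small manifold outside a neighbourhood of its boundary slopes. We obtain a necessary and sufficient condition which covers all slopes.

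\begin{thm}\label{hmin}
All but finitely many fillings of a hyperbolic knot manifold $M$ are $\mathcal H$-minimal if and only if
\begin{itemize}
\item[(i)] $M/\partial M$ has no map of non-zero degree to a closed hyperbolic manifold, and
\item[(ii)] $M$ dominates no Dehn extension of a hyperbolic knot manifold of smaller volume.
\end{itemize}
If $M$ is small, (ii) can be replaced by the $\mathcal H$-minimality of $M$, and if either condition fails, only finitely many fillings are $\mathcal H$-minimal.
\end{thm}

Suppose now that $M$ is a knot exterior in $S^3$, so that (i) is automatic. Let $\rho$ be a non-trivial homomorphism from $\pi_1(M)$ to an infinite triangle group, with $\rho(\pi_1(\partial M))$ finite. This finite group is non-trivial, so it fixes exactly one point of the Euclidean or hyperbolic plane. There is therefore an equivariant map from $\widetilde M$ to the plane which is constant on each boundary component, and it is unique up to equivariant homotopy relative to the boundary. It descends to a map $(M,\partial M)\to(S^2,\mathrm{point})$. The degree $E(\rho)$ of this map on a Seifert surface is the \emph{Euler number} of $\rho$.

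\begin{thm}\label{min}
Let $M$ be the exterior of a small hyperbolic knot in $S^3$.

$(1)$ $M$ is minimal if and only if there is an $n\geq1$ such that $M(p/q)$ is minimal for all but finitely many slopes $p/q$ with $n\mid q$.

$(2)$ All but finitely many fillings of $M$ are minimal if and only if $M$ is minimal and $E(\rho)=0$ for every $\rho$ as above.
\end{thm}

In particular, a positive proportion of the fillings of a minimal such $M$ are minimal. In \cite[\S7]{BB}, infinitely many were found under a further hypothesis on representations onto free products.

\subsection{Organization of the paper and related work}

In \S\ref{sec:core} we show that a homomorphism from the group of a long filling sends the core to an element of small translation length. The proof is a quantitative relative of Hatcher's argument for the finiteness of boundary slopes \cite{Ha} and of the root of unity theorem of \cite{CCGLS}. It combines a symplectic identity of Neumann--Zagier type \cite{NZ} with a four point inequality of Nica and \v Spakula \cite{NS}.

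Apart from \cite{BB}, the closest earlier work is that of Agol and Liu \cite[\S3]{AL}. Building on an idea of White, they proved that a homomorphism from a finitely presented group to an aspherical $3$-manifold group factors through a Dehn extension whenever the target has a sufficiently short geodesic or a fibre of sufficiently high multiplicity. See also \cite{L1}. These theorems neither provide such a curve nor say where a given subgroup is sent. In \S\ref{sec:drill} we prove the relative version that we need, following their strategy.

Theorems \ref{main} and \ref{wang} are proved in \S\ref{sec:dom}, where the finiteness of $\mathcal E(M)$ is deduced from a theorem of Liu \cite{L2}. Minimal fillings are treated in \S\ref{sec:min}, and Theorem \ref{examples} in \S\ref{sec:ex}. Its first part starts from the cabling construction in \cite[Example 2.2]{AL}. The symbols $C_1,C_2,C_3$ denote universal constants.

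\section{The image of the core}\label{sec:core}

\subsection{A four point condition}

Let $d$ be a symmetric real function on pairs of points of a set $X$. Given $x_0,\dots,x_3\in X$, write $d_{ij}=d(x_i,x_j)$ and
$$S_1=d_{01}+d_{23},\qquad S_2=d_{02}+d_{13},\qquad S_3=d_{03}+d_{12}.$$
Call $d$ \emph{thin} if for any four points and any $R\geq2$, either
\begin{itemize}
\item[(I)] $|S_i-S_j|\leq 2R$ for all $i,j$, or
\item[(II)] $|S_i-S_j|\leq 2e^{-R/2}$ for some $i\neq j$.
\end{itemize}
Any multiple of the metric of a tree is thin, as two of the sums agree. In a CAT$(-1)$ space we have, by \cite[Theorem 5.1]{NS},
\begin{equation}\label{ptolemy}
e^{S_i/2}\leq e^{S_j/2}+e^{S_k/2}\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\end{equation}
This also implies (I) or (II). Indeed, if $S_1\geq S_2\geq S_3$, it gives $S_1-S_2\leq2e^{-(S_2-S_3)/2}$. So (II) holds if $S_2-S_3\geq R$, and otherwise $S_1-S_3\leq 2+R\leq2R$.

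\begin{prop}\label{short}
Let $\pi_1(M)$ act on $X$, preserving a thin function $d$. Suppose there are a $\pi_1(\partial M)$-invariant set $A\subset X$, a surjection $s:A\to\R$, a slope $\alpha$ and a number $\ell>0$ such that
$$d(x,y)=|s(x)-s(y)|,\qquad s(\delta x)=s(x)+\ell\,(\alpha\cdot\delta)$$
for all $x,y\in A$ and $\delta\in\pi_1(\partial M)$. If $|\alpha|>C_1^t$, then $\ell\leq C_1^t\,\log|\alpha|/|\alpha|$.
\end{prop}

\begin{proof}
Map the vertices of $\widetilde M$ equivariantly to $X$, sending those of the boundary plane stabilized by $\pi_1(\partial M)$ into $A$. The two ends of an edge lie in different orbits, so we can arrange that $s$ takes different values at adjacent vertices of this plane. Orient the edges of $\partial M$ in the direction in which $s$ increases. This orders the vertices of each triangle of $\partial M$.

Let $W$ be the space of real functions on the unoriented edges of $M$. Its dimension is at most $6t$. Let $u\in W$ assign to an edge the value of $d$ on the images of the ends of a lift. With the chosen orientations, each element of $W$ restricts to a $1$-cochain on $\partial M$. The restriction of $u$ is a cocycle whose class is $\delta\mapsto\ell(\alpha\cdot\delta)$.

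Regard each edge $e_{ij}$ as a linear form on $W$, and associate to an oriented triangle the alternating form
$$\omega[012]=e_{01}\wedge e_{12}+e_{12}\wedge e_{20}+e_{20}\wedge e_{01}.$$
It changes sign with the orientation. The three sums $S_i$ of opposite edges of a tetrahedron are also linear forms on $W$, and expanding both sides shows that
$$\omega[123]-\omega[023]+\omega[013]-\omega[012]=(S_1-S_2)\wedge(S_2-S_3).$$
Permuting the $S_i$ changes the right side by at most a sign. On functions satisfying $e_{02}=e_{01}+e_{12}$ we have $\omega[012]=-e_{01}\wedge e_{12}$. Now sum over the tetrahedra. The interior triangles cancel, and for every $v\in W$ which restricts to a cocycle on $\partial M$ we obtain
\begin{equation}\label{symplectic}
\sum_{\text{tetrahedra}}\pm\big((S_1-S_2)\wedge(S_2-S_3)\big)(u,v)
=-2\,\langle [u]\smile[v],[\partial M]\rangle=\pm2\ell\,[v](\alpha).
\end{equation}

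Take $R=2\log|\alpha|$ and form an integer matrix $\Phi$ whose rows are the following linear forms on $W$:
\begin{itemize}
\item the cocycle condition for each triangle of $\partial M$;
\item $S_1-S_2$ and $S_2-S_3$ for each tetrahedron on which $u$ satisfies (I);
\item one difference $S_i-S_j$ as in (II) for each other tetrahedron.
\end{itemize}
Each row has absolute value at most $2R$ on $u$. Each has Euclidean norm at most $2$, so by Hadamard's inequality the minors of $\Phi$ are at most $D=2^{6t}$ in absolute value. Let $z_j$ be the linear form given by the signed sum along the edge path $\delta_j$.

Suppose that $z_1$ and $z_2$ both lie in the row space of $\Phi$. By Cramer's rule each is a combination of at most $6t$ rows, with coefficients at most $6tD$ in absolute value. Hence
$$\ell|\alpha|=\max_j|z_j(u)|\leq72t^2DR,$$
which is an estimate of the required form.

Otherwise there is a vector $v\in\ker\Phi$ with $(z_1(v),z_2(v))\neq(0,0)$. The kernel is spanned by vectors whose non-zero entries are minors up to sign, so we can take $v$ integral with entries at most $D$ in absolute value. Then $|z_j(v)|\leq6tD$. If $|\alpha|>6tD$, it follows that $[v](\alpha)$ is a non-zero integer, since $\alpha$ is primitive. In (\ref{symplectic}), the tetrahedra satisfying (I) contribute zero. Each of the others contributes at most $2e^{-R/2}\cdot4D$, because the chosen difference vanishes on $v$ and is small on $u$. Therefore $\ell\leq4tD/|\alpha|$.
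\end{proof}

\subsection{Geometric pieces}\label{pieces}

Let $V$ be a closed aspherical manifold. Its \emph{pieces} are those of its JSJ decomposition, where a $Sol$ torus bundle is cut along a fibre. Call a piece $J$ \emph{curved} if it is hyperbolic or is Seifert fibred over a hyperbolic orbifold. We allow $J=V$.

Fix a curved piece $J$, and a complete hyperbolic structure of finite volume on its interior or on that of its base. Removing small cusp neighbourhoods leaves a compact manifold $J_0\subset\operatorname{int}J$. The planes lying over $\partial J_0$ cut $\widetilde V$ into contractible \emph{chambers}. These are \emph{inner} if they cover $J_0$ and \emph{outer} otherwise. Let $\mathcal T$ be the dual tree. Each of its edges joins an inner chamber to an outer one.

An inner chamber $Z$ has a projection $\pi_Z$ onto the complement of a family of disjoint open horoballs in a copy $Y_Z$ of $\HH^3$ or $\HH^2$. It is a homeomorphism in the first case and a line bundle in the second. For $x\in\widetilde V\setminus Z$, let $\pi_Z(x)$ be the horoball corresponding to the boundary plane of $Z$ which separates $x$ from $Z$. For $x,y$ not on any of the planes, set
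$$d_J(x,y)=\sum_{Z\text{ inner}}\operatorname{dist}\big(\pi_Z(x),\pi_Z(y)\big).$$
Only chambers on the path from $x$ to $y$ in $\mathcal T$ contribute, and $d_J$ is $\pi_1(V)$-invariant.

\begin{lemma}\label{thin}
The function $d_J$ is thin.
\end{lemma}

\begin{proof}
Suppose that an edge of $\mathcal T$ separates two of the four points from the other two, say $x_0,x_1$ from $x_2,x_3$. For each $Z$, either $\pi_Z(x_0)=\pi_Z(x_1)$ or $\pi_Z(x_2)=\pi_Z(x_3)$. Hence $S_2=S_3$.

If there is no such edge, there is a vertex $Z_0$ of $\mathcal T$ such that each component of $\mathcal T\setminus Z_0$ contains at most one of the points. For $Z\neq Z_0$, at least three of the projections $\pi_Z(x_i)$ agree, so $Z$ contributes equally to the three sums. If $Z_0$ is outer, we are done. If it is inner, the horoballs among the $\pi_{Z_0}(x_i)$ are distinct. Replace each by a point at depth $r$ along a ray to its centre and let $r\to\infty$. Up to an error tending to zero, this adds the same multiple of $r$ to the three contributions of $Z_0$. Thus (\ref{ptolemy}) passes to the limit.
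\end{proof}

\begin{prop}\label{position}
Let $|\alpha|>C_2^t$, let $V$ be closed and aspherical, and let $c$ be the image of the core under a homomorphism $\pi_1(M(\alpha))\to\pi_1(V)$. Then, up to conjugacy, $c$ is trivial, or lies in a JSJ torus, or is a power of a fibre of a Seifert piece, or is a power of a closed geodesic of length at most $C_1^t\log|\alpha|/|\alpha|$ in a hyperbolic piece.
\end{prop}

\begin{proof}
With a suitable sign for $\alpha$, each $\delta\in\pi_1(\partial M)$ is sent to $c^{\alpha\cdot\delta}$. If $c$ had an axis in the JSJ tree, Proposition \ref{short} would fail for a large multiple of the tree metric. So we may assume that $c$ lies in the group of a piece $J$.

Suppose that $J$ is curved, and let $Z$ be the inner chamber stabilized by $\pi_1(J)$. If $c$ has a fixed point in $Y_Z$, it is trivial or a power of a fibre. If it is parabolic, it is conjugate into a JSJ torus. Otherwise it translates along an axis by some $\ell>0$. Choose the cusp neighbourhoods to miss the image of this axis, and let $A$ be the preimage of the axis in $Z$. Proposition \ref{short}, applied to $d_J$, gives $\ell\leq C_1^t\log|\alpha|/|\alpha|$. This settles the hyperbolic case.

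In the Seifert case this bound holds for every hyperbolic structure on the base. If $C_2$ is large, it is less than $1$ and less than the Margulis constant. The axis is then disjoint from its other translates, so it covers a simple closed geodesic, or a simple geodesic arc joining two cone points of order $2$. The length of this geodesic is a Fenchel--Nielsen coordinate and can be chosen freely \cite[\S13.3]{Th}. This contradicts the bound, so $c$ has no axis.

If $J$ is $T^2\times I$ or the twisted $I$-bundle over the Klein bottle, every element of its group is peripheral or is conjugate to a power of a fibre of the fibration over $D^2(2,2)$.

There remains the case where $V$ is Seifert fibred over a Euclidean orbifold. If $c$ has finite order in the group of the base, it is conjugate to a power of a fibre. Suppose that it has infinite order. The translations form a normal subgroup of index at most $6$. Let $M'\to M$ be the corresponding regular cover. Its $k\leq6$ boundary tori cover $\partial M$ with the same degree $h$, and we identify $H^1(\partial M';\R)$ with $\R^k\otimes H^1(\partial M;\R)$. By duality, the image $L$ of $H^1(M';\R)$ has dimension $k$, and the cup product pairing vanishes on it.

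A suitable coordinate of the translation vector gives a non-zero element of $L$ of the form $a\otimes(\alpha\cdot-)$. Call a slope \emph{special} if $L$ contains such an element. The vectors $a\in\R^k$ belonging to distinct special slopes are orthogonal, so there are at most $k$ special slopes. By Hadamard's inequality, $L$ has a basis represented by integral cocycles on $M'$ with entries bounded exponentially in $t$. Evaluate these on the class over $h(p\delta_1+q\delta_2)$ in each boundary torus. The determinant of the resulting $k\times k$ matrix is an integral binary form in $(p,q)$, with coefficients bounded exponentially in $t$, whose rational zeros are exactly the special slopes. It is therefore non-zero, and the rational root theorem gives $|\alpha|\leq C_2^t$ for suitable $C_2$.
\end{proof}

\section{Drilling}\label{sec:drill}

\subsection{A lemma on integer matrices}

\begin{lemma}\label{matrix}
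Let $B$ be an integer matrix whose rows have $\ell^1$-norm at most $3$, with equality for at most $n$ rows, and let $b$ be an integer vector. If $\|Bx-b\|_1<1/(2\cdot3^n)$ for some real vector $x$, then $mb=By$ for some integer vector $y$ and some integer $1\leq m\leq2\cdot3^n$.
\end{lemma}

\begin{proof}
After deleting columns we may assume that the columns are independent. The function $\|Bx-b\|_1$ then attains its minimum at a vertex of the arrangement of hyperplanes $(Bx)_i=b_i$. So we may assume that $B_0x$ is integral for some non-singular square submatrix $B_0$ formed from rows of $B$.

Consider the finite abelian group whose relations are the rows of $B_0$. Use relations of the form $\pm a=0$ or $\pm a\pm a'=0$ to eliminate generators for as long as possible. The presentation stays square, and the norm of no relation increases. At the end, all but at most $n$ relations have the form $\pm2a=0$, for distinct generators $a$. The quotient by these generators has a square presentation with at most $n$ relations, each of norm at most $3$, so its order is at most $3^n$. The group therefore has exponent $m\leq2\cdot3^n$, and $y=mx$ is integral. Finally, $By-mb$ is an integer vector of norm less than $1$.
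\end{proof}

\subsection{Factoring through a Dehn extension}

Define $R_0>0$ by $\cosh R_0=2+4t\cdot3^{4t}$. Let $\gamma$ be a primitive closed geodesic in a hyperbolic piece $J$ of $V$, or a singular fibre in a curved Seifert piece $J$. Its lifts to an inner chamber $Z$ project to lines or points of $Y_Z$, which we also call lifts of $\gamma$. Say that $\gamma$ is \emph{deep} if distinct lifts in $Y_Z$ are at distance at least $2R_0+2$.

A geodesic of small length $\ell$ has an embedded tube of radius $\frac12\log(1/\ell)-O(1)$, with a universal error term \cite{Me}. For a fibre of multiplicity $r$, let $D$ be the least distance between two lifts. Rotating one of a closest pair about the other through $2\pi/r$ shows that $\sinh(D/2)\leq\sinh D\,\sin(\pi/r)$, so $\cosh(D/2)\geq r/2\pi$. Hence there is a constant $C_3$ such that geodesics of length at most $C_3^{-t}$ and fibres of multiplicity at least $C_3^t$ are deep. We take $C_3\geq7$, so that a Seifert piece containing such a fibre is curved.

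\begin{prop}\label{drill}
Let $f:M(\alpha)\to V$ be a domination of a closed aspherical manifold which contains a deep curve $\gamma$, with exterior $N$ and meridian $\beta$. Suppose that the image $c$ of the core is, up to conjugacy, trivial, or in a JSJ torus, or a power of a fibre of a Seifert piece, or a power of a closed geodesic of length at most $1$ in a hyperbolic piece. Then $f$ is induced by a domination $M\to N^e$, where $N^e$ is compatible with $\beta$ and has denominator at most $2\cdot3^{4t}$.
\end{prop}

\begin{proof}
Use the notation of \S\ref{pieces} for the piece $J$ containing $\gamma$. Let $K$ be the $2$-skeleton of $M$, which has at most $4t$ triangles. The group $\pi_1(M)$ acts on $\widetilde V$ through $f_*$. We first construct a convenient map $f':K\to V$ inducing $f_*$.

\medskip\noindent\emph{Step 1: the vertices.}
Let $U^+\subset J$ be the open solid torus corresponding to the open neighbourhoods of radius $R_0+\frac12$ of the lifts of $\gamma$. Take the cusp neighbourhoods small enough to miss it. An element of $\pi_1(J)$ which moves a point of such a neighbourhood in $Y_Z$ by at most $1$ preserves the lift at its centre. So any other singular fibre of $J$, and any other primitive closed geodesic of length at most $1$, is disjoint from $U^+$.

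We can therefore choose a $c$-invariant set $A\subset\widetilde V$ which either covers $\gamma$ or misses the preimage of $U^+$, and which is of one of the following kinds: an outer chamber, a point of an inner chamber, or a line in an inner chamber covering a fibre or a closed geodesic. Map the vertices of $\widetilde M$ equivariantly to $\widetilde V$, sending those of the boundary plane stabilized by $\pi_1(\partial M)$ into $A$. Place every vertex over $\operatorname{int}J_0$ or over $V\setminus\operatorname{int}J$, so that its chamber is unaffected if we shrink the cusp neighbourhoods.

\medskip\noindent\emph{Step 2: straightening.}
As in the construction of tracks \cite{Du}, map each triangle of $\widetilde K$ onto the tripod in $\mathcal T$ spanned by the chambers of its three vertices $x_i$. The preimages of the midpoints of edges are disjoint arcs, each joining two different sides. They cut the triangle into regions, one for each vertex $Z$ of the tripod.

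If $Z$ is inner, the projections $\pi_Z(x_i)$ span a possibly degenerate geodesic triangle in $Y_Z$. Here a horoball counts as an ideal vertex, and we truncate the triangle along its horosphere. Unless $Z$ is the centre of the tripod, two projections coincide and we get a segment. There are finitely many of these triangles up to the group action, so after shrinking the cusp neighbourhoods we may assume that they meet horoballs only along their truncated corners. Having parametrized the edges monotonically, map the region piecewise smoothly onto its truncated triangle. Use a homeomorphism if the triangle is non-degenerate, and a map which collapses parallel arcs if it is a segment. Lift these maps to $Z$, and extend over the remaining regions using the contractibility of the outer chambers.

Done equivariantly, this defines $f':K\to V$. It sends the chosen boundary plane into $A$. Thus either $f'(\partial M)\subset\gamma$, or else $f'(\partial M)$ misses $U^+$ and $f'(\alpha)$ is null-homotopic in $V\setminus U^+$.

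\medskip\noindent\emph{Step 3: the obstruction.}
Let $U$ be the closed solid torus about $\gamma$ of a generic radius $R\in(R_0,R_0+\frac12)$, and put $K_U=f'^{-1}(U)$ and $K_0=f'^{-1}(\partial U)$. The $R$-neighbourhoods of the lifts of $\gamma$ are convex. Hence $K_U$ meets each triangle in disjoint discs, each of which meets each side in an arc or not at all. By planarity, at most one disc in a triangle meets all three sides. These discs, these arcs and the vertices in $K_U$ make $(K_U,K_0)$ a relative cell complex. Its coboundary matrix $B:C^1\to C^2$ satisfies the hypothesis of Lemma \ref{matrix} with $n=4t$.

Identify $U$ with $D^2\times S^1$, with coordinates $(z,w)$. Let $b\in C^2(K_U,K_0;\Z)$ be an obstruction cocycle for extending $z\circ f':K_0\to S^1$ over $K_U$. It represents the pull-back of a generator of $H^2(U,\partial U;\Z)$. Let $r$ and $\theta$ be the distance from, and the angle about, a lift of $\gamma$ in $Y_Z$. The expression
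$$\eta=\frac{\sinh r\;dr\wedge d\theta}{2\pi(\cosh R-1)}$$
defines a smooth closed form on $U$ which restricts to zero on $\partial U$ and has integral $1$ over a meridian disc. It thus represents the same generator over $\R$. Consequently the vector of integrals of $f'^*\eta$ over the $2$-cells is $b-Bx$ for some real $x$.

The form $\sinh r\,dr\wedge d\theta$ has norm $1$ in $Y_Z$. In each triangle of $K$ only one region has an image of positive area there, and this area is at most $\pi$. Therefore
$$\|b-Bx\|_1\leq\frac{4t\pi}{2\pi(\cosh R-1)}<\frac1{2\cdot3^{4t}}.$$
By Lemma \ref{matrix}, $mb$ is an integral coboundary for some $1\leq m\leq2\cdot3^{4t}$. In other words, $(z\circ f')^m|K_0$ extends to a map $\zeta:K_U\to S^1$.

\medskip\noindent\emph{Step 4: the factorization.}
Take $N=V\setminus\operatorname{int}U$, and let $N^e$ be its Dehn extension defined by the covering $(z,w)\mapsto(z^m,w)$ of $\partial N$ onto $T^e=S^1\times S^1$. As $V$ is aspherical and $\gamma$ has infinite order, $N$ is a knot manifold. So $N^e$ is aspherical. It has $H_3(N^e)=0$, because $H_3(N^e,T^e)\to H_2(T^e)$ is injective.

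Define $g:K\to N^e$ to be $f'$ outside $K_U$, and $(\zeta,w\circ f')\in T^e$ on $K_U$. Extend $g$ over $M$. Let $\iota:N^e\to N(\beta)$ be the quotient map. Let $\kappa:V\to N(\beta)$ collapse the meridian discs of $U$. It is homotopic to a homeomorphism, which we use to identify the two manifolds. On $K$ we have $\iota g=\kappa f'$, so $\iota g$ induces $f_*$.

Suppose that $f'(\partial M)$ misses $U^+$. Then $g$ kills $\alpha$, so $f$ factors up to homotopy through $N^e$ and has degree zero, contrary to assumption. Hence $f'(\partial M)\subset\gamma$ and $g(\partial M)\subset T^e$. Since $\iota g$ kills $\alpha$ and $\gamma$ has infinite order, $g_*(\alpha)\in\R\beta$. The induced map $M(\alpha)\to N(\beta)$ agrees with $f$ on fundamental groups, so it is homotopic to $f$. In particular $\deg g=\deg f\neq0$.
\end{proof}

\section{Domination and Dehn filling}\label{sec:dom}

\subsection{Removing the extension}

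\begin{lemma}\label{fold}
If $M$ dominates a Dehn extension $N^e$ of denominator $m$, then a cyclic cover of $M$ of degree dividing $m$ dominates $N$. Consequently $M$ dominates only finitely many Dehn extensions of knot manifolds of any given denominator.
\end{lemma}

\begin{proof}
The group $\pi_1(N^e)=\pi_1(N)*_PP^e$ maps onto $P^e/P\cong\Z/m$, with $\pi_1(N)$ in the kernel. The corresponding cover of $N^e$ consists of $m$ copies of $N$, whose boundaries are attached to one torus $\R^2/P$ by translations. Translations are isotopic to the identity, so this cover has a map to $N$ which is an orientation preserving homeomorphism on each copy. Pull the cover back by a domination $g:M\to N^e$. The result maps properly to $N$ with total degree $m\deg g$, so one of its components $M'$ dominates $N$.

There are finitely many possibilities for $M'$, and the double of $M'$ dominates the double $DN$. A closed $3$-manifold dominates only finitely many non-geometric prime manifolds \cite{L2}, and only finitely many $\HH^2\times\R$ manifolds \cite{WZ}. Now $DN$ is of one of these two kinds or is flat, so there are finitely many possibilities for it. By the JSJ theorem, each contains finitely many incompressible tori up to homeomorphism. This leaves finitely many $N$, and each has finitely many Dehn extensions of denominator $m$.
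\end{proof}

\begin{lemma}\label{remove}
Let $f$ and $g:M\to N^e$ be as in Proposition \ref{drill}. Suppose that $M$ is small, or that $M$ is hyperbolic and $g_*$ is injective on $\pi_1(M)$. Then $f$ is induced by a domination $M\to N$ whose induced homomorphism is conjugate to $g_*$ in $\pi_1(N^e)$.
\end{lemma}

\begin{proof}
View $N^e$ as the union of $N$ and a mapping cylinder. The torus $\partial N$ is bicollared and $\pi_1$-injective in the aspherical space $N^e$. So we can homotope $g$, relative to $\partial M$, until $g^{-1}(\partial N)$ is a closed two-sided incompressible surface with no sphere components. Under either hypothesis, all of its components are boundary parallel tori. Hence the closure $M'$ of one complementary region is a copy of $M$, obtained by removing a collar.

If $g$ sent $M'$ into the mapping cylinder, $f_*$ would have cyclic image and $f$ would have degree zero. Thus $g$ restricts to a map $(M',\partial M')\to(N,\partial N)$, whose composition with $N\to N(\beta)$ induces $f_*$ up to conjugacy. The kernel of $P\to\pi_1(N(\beta))$ is $\Z\beta$. So this map sends $\alpha$ to a multiple of $\beta$ and induces $f$.
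\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal E(M)$ be the set of Dehn extensions of knot manifolds which are dominated by $M$ and have denominator at most $2\cdot3^{4t}$. It is finite by Lemma \ref{fold}. Choose $C\geq\max(C_2,C_3)$ so large that $C_1^t\log|\alpha|/|\alpha|\leq C_3^{-t}$ whenever $|\alpha|>C^t$. If (a) and (b) fail, Proposition \ref{position} shows that $c$ is conjugate to a power of a deep curve. Proposition \ref{drill} gives (c), and Lemma \ref{remove} gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
The exterior of a simple closed geodesic in a closed hyperbolic manifold is hyperbolic \cite{Ko}. A small knot manifold has only finitely many dominations onto hyperbolic knot manifolds, up to homotopy and homeomorphism of the target \cite[Theorem 1.1(2)(a)]{BB}. Now apply Theorem \ref{main}.
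\end{proof}

\begin{proof}[Proof of Theorem \ref{wang}]
Let $J$ be the piece of $N$ containing $\partial N$. If $J$ is hyperbolic, then for large $n$ so is $J(\beta_n)$, and the core is isotopic to a geodesic whose length tends to zero \cite[\S5.8]{Th}. If $J$ is Seifert fibred, the core is a fibre of $J(\beta_n)$ whose multiplicity tends to infinity. The base is then eventually hyperbolic, as we have excluded the twisted $I$-bundle. In both cases, for large $n$ the manifold $N(\beta_n)$ is aspherical, $J(\beta_n)$ is a curved piece of it, and the core is deep. Since $|\alpha_n|\to\infty$, Proposition \ref{position} verifies the hypothesis of Proposition \ref{drill}. The theorem follows from that proposition and Lemmas \ref{fold} and \ref{remove}.
\end{proof}

A curve in the $PSL_2(\mathbb C)$-character variety of $M$ is a \emph{norm curve} if the squared trace of every slope is non-constant on it.

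\begin{cor}\label{characters}
Let $M$ be small. On any norm curve, the discrete, torsion free characters of non-zero volume form a compact set. All but finitely many of them are pulled back, by the maps $g_i$ of Corollary \ref{hyp}, from holonomy characters of fillings of the $N_i$.
\end{cor}

\begin{proof}
A given slope is parabolic or trivial at only finitely many characters of the curve. Discard those at which this happens for some slope with $|\alpha|\leq C^t$. By \cite[Lemma 4.4]{BB}, each remaining character in the set comes from a domination of a closed hyperbolic manifold by some $M(\alpha)$. Here $|\alpha|>C^t$ and $c\neq1$, so Corollary \ref{hyp} gives the second statement. By the hyperbolic Dehn filling theorem, any sequence of distinct such characters subconverges to the pull-back of a holonomy character of some $N_i$. This limit lies in the set.
\end{proof}

\section{Minimal Dehn fillings}\label{sec:min}

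\subsection{Hyperbolic targets}

We use Francaviglia's theorem \cite{Fr}: if $M$ is hyperbolic, a representation $\rho:\pi_1(M)\to PSL_2(\mathbb C)$ satisfies $|\vol(\rho)|\leq\vol(M)$, with equality only if $\rho$ is discrete and faithful. In particular, a domination $M\to N$ of hyperbolic knot manifolds with $\vol(N)\geq\vol(M)$ has degree $\pm1$ and induces an isomorphism of groups. It is then homotopic to a homeomorphism \cite{Wa}.

\begin{proof}[Proof of Theorem \ref{hmin}]
Assume (i) and (ii), and let $f:M(\alpha)\to V$ be a domination with $V$ hyperbolic and $|\alpha|>C^t$. By Corollary \ref{hyp}, $f$ is induced by a domination $g:M\to N^e$ with $N$ hyperbolic, and (ii) gives $\vol(N)\geq\vol(M)$. The holonomy of $N$ extends to $\pi_1(N^e)$ by sending $P^e$ to parabolics. Let $\rho$ be the composition of this extension with $g_*$.

To compute $\vol(\rho)$, identify $N$ with the complement of a cusp neighbourhood in the complete structure, attach to $T^e$ the quotient of a horoball by $P^e$, and extend $g$ over the cusp of $M$. The new cusp has $1/m$ times the volume of the old one and is covered with degree $m\deg g$. Hence $\vol(\rho)=\deg g\cdot\vol(N)$, and so $g_*$ is injective. By Lemma \ref{remove}, $f$ is induced by a domination $M\to N$. This is homotopic to a homeomorphism, so $V\cong M(\alpha)$. If $M$ is small and $\mathcal H$-minimal and satisfies (i), the same conclusion follows directly from Corollary \ref{hyp}.

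For the converse, recall that the volumes of the hyperbolic fillings of a hyperbolic knot manifold are less than, and converge to, its volume. If (i) fails, all fillings of $M$ dominate one hyperbolic manifold, and only finitely many are homeomorphic to it. If (ii) fails, let $g:M\to N^e$ be a domination with $\vol(N)<\vol(M)$. Each compatible slope $\beta$ determines a unique slope $\alpha$ with $g_*(\alpha)\in\R\beta$, and $M(\alpha)$ dominates $N(\beta)$. With finitely many exceptions, $N(\beta)$ is hyperbolic and $\vol N(\beta)<\vol(N)<\vol M(\alpha)$. So infinitely many fillings are not $\mathcal H$-minimal. If $M$ itself is not $\mathcal H$-minimal, we can take $N^e=N$, and then every slope $\alpha$ occurs.
\end{proof}

\subsection{Targets with infinite fundamental group}

Let $M$ be small. It has finitely many boundary slopes \cite{Ha}, and for every other slope, $M(\alpha)$ is irreducible and non-Haken. Let $f:M(\alpha)\to V$ be a domination for such a slope, with $\pi_1(V)$ infinite. The image of $f_*$ has finite index and corresponds to a cover $V'$ of $V$. Every action of $\pi_1(M(\alpha))$ on a tree has a fixed point, so the same is true of $\pi_1(V')$ and $\pi_1(V)$. Hence each of $V$ and $V'$ is either hyperbolic, or is a Seifert manifold with finite first homology whose base group is an infinite triangle group. In particular, Theorem \ref{main} applies to $f$ when $|\alpha|>C^t$.

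\begin{prop}\label{congruence}
Let $M$ be a small, minimal, hyperbolic knot manifold. Let $\mu$ be a slope such that $\pi_1(M(\mu))$ surjects neither onto an infinite triangle group nor onto the group of a closed hyperbolic manifold. Then there is an $n\geq1$ such that $M(\alpha)$ is minimal for all but finitely many slopes $\alpha$ with $n\mid\Delta(\alpha,\mu)$.
\end{prop}

\begin{proof}
Let $n$ be divisible by all positive integers up to $C^t$, and consider $f$ as above with $|\alpha|>C^t$ and $n\mid\Delta(\alpha,\mu)$. In case (a) of Theorem \ref{main}, $\pi_1(M(\mu))$ surjects onto $\pi_1(V')$, contrary to hypothesis.

In case (b), $V$ is Seifert fibred. Let $\rho$ be the resulting homomorphism from $\pi_1(M)$ to its base group. Then $\rho(\pi_1(\partial M))$ is finite, of order dividing $n$. Modulo $n$, the class $\alpha$ is an invertible multiple of $\mu$, so $\rho(\mu)=1$. Thus $\pi_1(M(\mu))$ surjects onto the base group of $V'$, again contrary to hypothesis.

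So $f$ is induced by a domination $M\to N$. By minimality $N\cong M$, this domination is homotopic to a homeomorphism, and $V\cong M(\alpha)$.
\end{proof}

\begin{lemma}\label{euler}
Let $M$ be a knot exterior in $S^3$ with meridian $\mu$ and longitude $\lambda$. Let $\rho$ be a non-trivial homomorphism from $\pi_1(M)$ to an infinite triangle group $\Gamma$, with finite peripheral image. Let $V$ be a closed Seifert manifold with base group $\Gamma$ and finite first homology.

$(1)$ $\rho$ lifts to $\pi_1(V)$, and a lift kills $\lambda$ if and only if $E(\rho)=0$.

$(2)$ If $E(\rho)\neq0$, infinitely many fillings of $M$ dominate $V$.
\end{lemma}

\begin{proof}
(1) The group $\pi_1(V)$ is a central extension of $\Gamma$ by $\Z$, and $H^2(M;\Z)=0$, so a lift exists. Any lift is realized by a map $f:(M,\partial M)\to(V,\gamma)$, where $\gamma$ is a singular fibre, of multiplicity $r$ say. Write $f_*(\mu)=\gamma^s$ and $f_*(\lambda)=\gamma^k$, and let $F$ be a Seifert surface. Up to sign, $E(\rho)$ is the intersection number of $f_*[F]\in H_2(V,\gamma;\Q)$ with a regular fibre. The regular fibre spans $H_1(V\setminus\gamma;\Q)$, which is dual to $H_2(V,\gamma;\Q)$. Moreover, the boundary map $H_2(V,\gamma;\Q)\to H_1(\gamma;\Q)$ is an isomorphism. Hence $E(\rho)=0$ if and only if $k=0$.

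(2) Let $\phi:M\to S^1$ be dual to $F$. Use the circle action on $V$ to define $f_j(x)=\phi(x)^j\cdot f(x)$ for $j\in\Z$. This is a map $(M,\partial M)\to(V,\gamma)$ which sends $\mu$ to $\gamma^{s+jr}$ and $\lambda$ to $\gamma^k$. Under the action $S^1\times V\to V$, the generator $\nu$ of $H^3(V,\gamma)$ pulls back to $1\times\nu\pm\sigma\times\xi$, where $\sigma$ generates $H^1(S^1)$ and $\xi\in H^2(V,\gamma)$ is dual to a regular fibre. Therefore
$$\deg f_j=\deg f\pm jE(\rho),$$
which is non-zero for all but at most one $j$. The map $f_j$ kills the slope $\alpha_j$ proportional to $k\mu-(s+jr)\lambda$. It extends to a map $M(\alpha_j)\to V$ of the same degree, which sends the filling solid torus into $\gamma$. Since $k\neq0$, the slopes $\alpha_j$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
(1) If $M$ is minimal, apply Proposition \ref{congruence} to the meridian. Conversely, suppose that $M$ dominates a knot manifold $N\not\cong M$. Then $N$ is small, so it is hyperbolic or Seifert fibred over some $D^2(a,b)$ \cite[\S3.1]{BB}. In the first case only finitely many fillings of $M$ are minimal, by Theorem \ref{hmin}. In the second, $(a,b)\neq(2,2)$, since no finite index subgroup of the Klein bottle group has cyclic abelianization. So $M(\alpha)$ dominates a Seifert manifold with infinite fundamental group whenever $\alpha$ is far enough from the slope which is sent to a multiple of the fibre. For any $n$, this applies to infinitely many hyperbolic fillings $M(p/q)$ with $n\mid q$.

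(2) The conditions are necessary by (1) and Lemma \ref{euler}(2). Assume that they hold, and let $f:M(\alpha)\to V$ be as at the start of this subsection, with $|\alpha|>C^t$. Case (a) of Theorem \ref{main} is impossible, because $\mu$ normally generates $\pi_1(M)$. In case (b), $V$ is Seifert fibred and we get a non-trivial homomorphism $\rho$ to its base group with finite peripheral image. As $c$ has infinite order and $\alpha\neq\pm\lambda$, we have $f_*(\lambda)\neq1$. Then $E(\rho)\neq0$ by Lemma \ref{euler}(1), a contradiction. In case (c), minimality gives $V\cong M(\alpha)$ as before.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{examples}(1)]
Let $\mu,\lambda$ be the meridian and longitude on $\partial N$. The exterior $M_0$ of the $(2,1)$-cable of the figure eight knot, with winding number $2$, is the union of $N$ and a cable space. The first homology of the cable space is
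$$P^e=\Z\,\tfrac{\mu}{2}\oplus\Z\lambda,$$
and in it the meridian and longitude of $M_0$ are $\mu/2$ and $2\lambda$. Mapping the cable space to $T^e$ by abelianization gives a degree one map $M_0\to N^e$. It sends the slope $p/q$ to $\frac12(p\mu+4q\lambda)$. For odd $p$ the class $p\mu+4q\lambda$ is primitive and compatible with $N^e$. So there is a degree one map $M_0(p/q)\to N(p/4q)$.

By a theorem of Silver and Whitten \cite{SW}, there is a hyperbolic knot in $S^3$ with the same Alexander polynomial as the cable, whose group maps onto that of the cable sending meridian to meridian and longitude to longitude. Let $M$ be its exterior. This epimorphism is realized by a degree one map $M\to M_0$, and composition gives the required maps $M(p/q)\to N(p/4q)$.

Suppose that $g:M\to N$ were a domination. It acts on first homology as multiplication by some $k\neq0$. Its image has finite index in $\pi_1(N)$, so it sends the commutator subgroup of $\pi_1(M)$ to a finite index subgroup of that of $\pi_1(N)$. It therefore induces a surjection of rational Alexander modules, which intertwines the covering translation of $M$ with the $k$-th power of that of $N$. The Alexander polynomial $x^2-3x+1$ of $N$ has roots $r^{\pm1}$ with $r>1$, so $r^{|k|}$ must be a root of that of $M$. But the latter is $x^4-3x^2+1$, whose roots are $\pm r^{\pm1/2}$.
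\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(2)]
The knot $8_{11}$ is a hyperbolic two-bridge knot, so $M$ is small \cite{HT}. Its Alexander polynomial is
$$2x^4-7x^3+9x^2-7x+2=(x^2-x+1)(2x^2-5x+2).$$
Put $\zeta=e^{i\pi/3}$. The Alexander module has a non-zero homomorphism to $\Z[\zeta]$, with $x$ acting as $\zeta$. This gives a homomorphism $\rho$ from $\pi_1(M)$ to the $(2,3,6)$ triangle group $\Z[\zeta]\rtimes\langle\zeta\rangle$, which sends the meridian to a rotation of order $6$ and kills the longitude.

Let $M_\infty$ be the infinite cyclic cover. The equivariant map which defines $E(\rho)$ descends to a map $M_\infty\to\mathbb C/\Z[\zeta]$, constant on the boundary. It pulls the rational first cohomology of this torus back onto the two-dimensional $(x^2-x+1)$-primary summand of $H^1(M_\infty,\partial M_\infty;\Q)\cong H^1(M_\infty;\Q)$. By Milnor duality \cite{Mi}, evaluating cup products on a lifted Seifert surface gives a non-degenerate form on this space, invariant under the covering translation. Since $x^2-x+1$ is reciprocal, its primary summand is orthogonal to the others, and the form is non-degenerate on it. So the Seifert surface maps to the torus with non-zero degree, and $E(\rho)\neq0$.

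Infinitely many slopes $\beta_n$ on the trefoil exterior are at distance $6$ from the fibre and differ from the longitude. Each $N(\beta_n)$ is a $Nil$ manifold with base $S^2(2,3,6)$ and finite first homology. By Lemma \ref{euler}, each is dominated by infinitely many fillings of $M$, so we can choose the $\alpha_n$ to be distinct.

Finally, suppose that $M$ dominates a Seifert fibred knot manifold $N'$. After lifting to a finite cover of $N'$, we may assume that the domination is surjective on fundamental groups. Then $\pi_1(N')$ is normally generated by a peripheral element, so $N'$ has a simply connected filling and is the exterior of a non-trivial torus knot in $S^3$. Suzuki \cite{Su} proved that if the group of a two-bridge knot maps onto that of a different non-trivial knot, the first knot has at least three times the crossing number of the second. As $8<3\cdot3$, this is a contradiction.
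\end{proof}

\end{document}
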